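\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,parskip,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Bv}{\operatorname{BVec}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bq}{/\!\!/}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Tangent bundles of biquotients: a short proof]{A short proof that the tangent bundle of a biquotient need not be a biquotient vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albanese, DeVito and Gonz\'alez-\'Alvaro found simply connected biquotients of dimensions $4$, $6$ and $16n+4$ whose tangent bundle is not a biquotient vector bundle for any presentation, with infinitely many homotopy types in dimension $6$. We give a short proof of their theorem which uses a single family of examples and no classification of biquotients. The proof works in every even dimension at least $4$, and yields infinitely many homotopy types in every even dimension at least $6$. We also shorten the proof of their companion result on projective spaces.
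\end{abstract}

\maketitle

\section{Motivation and results}

By the Soul Theorem of Cheeger and Gromoll \cite{CG72}, every complete open manifold of non-negative sectional curvature is the total space of a vector bundle over a closed non-negatively curved manifold. It is not known in general which bundles occur. When the base is a biquotient $G\bq H$, the standard examples are the \textit{biquotient vector bundles} $G\times_H V$, where $V$ is a representation of $H$. We write $\Bv(G\bq H)$ for the set of their isomorphism classes.

The tangent bundle of a homogeneous space is always of this form. Albanese, DeVito and Gonz\'alez-\'Alvaro \cite{ADG} discovered that for a biquotient $M$ this can fail, no matter which \textit{presentation} $M\cong G\bq H$ is chosen. The purpose of this article is to give a simpler proof of their main theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
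Every even dimension at least $4$ contains a closed simply connected biquotient $M$ such that no presentation $M\cong G\bq H$ satisfies $TM\in\Bv(G\bq H)$. Every even dimension at least $6$ contains infinitely many homotopy types of such biquotients.
\end{theorem}

The original statement \cite[Theorem~1.2]{ADG} gives existence in dimensions $4$, $6$ and $16n+4\geq 20$, and infinitely many homotopy types in dimension $6$. Its proof, the only earlier one we know of, has two independent parts. In dimensions $16n+4$ it uses the classification of Kapovitch and Ziller \cite{KZ04}, the small representations of spin groups, and a congruence of Hirzebruch for almost complex manifolds. In dimensions $4$ and $6$ it uses DeVito's classifications \cite{De14,De17} and a case by case solution of Diophantine systems.

Our proof has two steps. First, over a free torus quotient of $(S^3)^n$, a bundle of even rank which is a biquotient vector bundle for some presentation must be a sum of complex line bundles (Proposition~\ref{prop:torus}). This could be deduced from \cite[Section~2]{ADG} and \cite[Corollary~3.5]{De17}, the latter resting on Totaro's analysis of homomorphisms between simple groups \cite{To02}. We keep Totaro's elementary device of deleting a factor on which $H$ is transitive, and replace the rest by a direct argument using the classical values of $\pi_6$ of the simple Lie groups.

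Second, we consider fiber products of $S^2$-bundles over $\CC P^2\#\CC P^2$. An induction shows that a sum of line bundles with the same rank, $w_2$ and $p_1$ as the tangent bundle has Euler number at most $\frac34\chi$ in absolute value (Proposition~\ref{prop:bound}). These manifolds are the spaces $R(2q)$ of DeVito and Gonz\'alez-\'Alvaro \cite[Section~3]{DG22}, who exploited the positivity of sums of squares in their cohomology. The idea of comparing $p_1$ with the Euler class, as well as the basis of $H^2$ we work in, comes from the treatment of dimensions $4$ and $6$ in \cite[Section~5]{ADG}. What we add is the use of $w_2$, which removes the two hardest cases there, and the induction. Our examples in dimensions $16n+4$ differ from those of \cite{ADG}, and we do not revisit the quotients of spin groups or of $SU(3)$ used in the original proof.

The same comparison of $p_1$ and the Euler class quickly gives the companion result \cite[Theorem~1.1]{ADG}, whose original proof quotes theorems of Glover, Homer and Stong \cite{GHS} and of Massey \cite{Ma62}.

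\begin{theorem}[Albanese, DeVito, Gonz\'alez-\'Alvaro]\label{thm:projective}
Let $M$ be $\CC P^n$ with $n\geq 2$ or $\HH P^n$ with $n\geq 1$. There is a presentation $M\cong G\bq H$ such that $G$ is simply connected and $TM\notin\Bv(G\bq H)$.
\end{theorem}

\textbf{Organization of the article.} Section~\ref{sec:structure} carries out the first step. Section~\ref{sec:classes} carries out the second and proves Theorem~\ref{thm:main}. Section~\ref{sec:projective}, which is independent of both steps, proves Theorem~\ref{thm:projective}.

\section{Background and the reduction to a torus}\label{sec:structure}

\subsection{Definitions and notation}

Let $G$ and $H$ be compact Lie groups, not necessarily connected. The \textit{two-sided translations} $g\mapsto agb^{-1}$ of $G$ form the group $(G\times G)/Z$, where $Z$ is the diagonal copy of the center $Z(G)$. As in \cite{To02,ADG}, a \textit{biquotient} $G\bq H$ is the orbit space of a free action of $H$ on $G$ given by a homomorphism $H\to (G\times G)/Z$. Such an action induces an action of $H$ on every quotient group of $G$.

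If $G$ is connected, then $G/Z(G)$ is a direct product of centerless simple groups, which we call its \textit{simple factors}. Those of rank one are isomorphic to $SO(3)$. Cohomology has integer coefficients unless we say otherwise.

We use the following classical facts.

\begin{itemize}
\item[(F1)] Every Lie group has $\pi_2=0$. The universal cover of a compact connected semisimple group is compact, and hence is a closed $2$-connected manifold.
\item[(F2)] The groups $\pi_i(S^3)$ are finite for $i\geq4$. A map of simply connected closed manifolds which induces isomorphisms on all rational homotopy groups does so on all rational homology groups \cite{Se53}.
\item[(F3)] One has $\pi_6(S^3)=\ZZ/12$, $\pi_6(SU(3))=\ZZ/6$ and $\pi_6(G_2)=\ZZ/3$, while $\pi_6=0$ for all other simply connected compact simple groups; see \cite{BS53} and the tables in \cite{Mi95}. In particular, $6\cdot\pi_6(K)=0$ whenever $K$ is simple of rank at least $2$.
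\end{itemize}

\subsection{Structure results}

We begin with a version of Totaro's reduction \cite[Lemmas~3.1--3.3]{To02} that keeps track of a vector bundle, as is done in \cite[Section~2]{ADG}.

\begin{lemma}\label{lem:minimal}
Let $M$ be simply connected, and let $E$ be a biquotient vector bundle for some presentation of $M$. Then $E\in\Bv(G\bq H)$ for a presentation in which $G$ and $H$ are connected and $H$ is transitive on no simple factor of $G/Z(G)$.
\end{lemma}

\begin{proof}
Write $M\cong G\bq H$ and $E\cong G\times_H V$ with $\dim G$ as small as possible. Suppose that $G'\subseteq G$ is a closed normal subgroup such that $H$ is transitive on $G/G'$, and let $H'$ be the stabilizer of the identity coset. Then $G\cong H\times_{H'}G'$ as an $H$-manifold. Hence $M$ is the quotient of $G'$ by a free action of $H'$, and $E\cong G'\times_{H'}V$. This is again a presentation, provided that $H'$ acts by two-sided translations of $G'$.

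Since $M$ is connected, we may take $G'$ to be the identity component of $G$. The fiber $H'$ of $G'\to M$ is connected because $\pi_1(M)=0$. It therefore maps into the identity component of $(G\times G)/Z$, which is the image of $G'\times G'$. So we may assume that $G$ and $H$ are connected.

Now suppose $H$ is transitive on a simple factor $K$ of $G/Z(G)$, and take $G'=\ker(G\to K)$. The connected simple normal subgroup $\hat K\subseteq G$ which covers $K$ commutes with $G'$. If an element of $H'$ acts by $g\mapsto agb^{-1}$, then $a$ and $b$ have the same image in $K$. Choosing $c\in\hat K$ with this image, we get $ac^{-1},bc^{-1}\in G'$ and
$$agb^{-1}=(ac^{-1})\,g\,(bc^{-1})^{-1}\qquad\text{for all }g\in G'.$$
Thus $G'\bq H'$ is a presentation, contradicting the minimality of $\dim G$.
\end{proof}

\begin{proposition}\label{prop:torus}
Let $M$ be the quotient of $(S^3)^n$ by a smooth free action of a torus. Let $E$ be a real vector bundle of even rank which is a biquotient vector bundle for some presentation of $M$. Then $E$ is the realification of a sum of complex line bundles.
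\end{proposition}

\begin{proof}
Choose $G\bq H$ as in Lemma~\ref{lem:minimal}. It suffices to show that $H$ is a torus, since an even-dimensional real representation of a torus is the realification of a sum of characters. Note that $\pi_i(M)\cong\pi_i(S^3)^n$ for $i\geq3$.

Write $G/Z(G)=A\times B$, where $A$ collects the simple factors of rank one and $B$ the others. Then $\pi_i(G)=\pi_i(A)\oplus\pi_i(B)$ for $i\geq3$. In these degrees, the inclusion of the fiber of $H\to G\to M$ induces $(\alpha_*,\beta_*)$, where $\alpha\colon H\to A$ and $\beta\colon H\to B$ are the orbit maps through the identity. No component $H\to SO(3)$ of $\alpha$ is onto, so any composition $S^i\to H\to SO(3)$ lifts to a map $S^i\to S^3$ which misses a point. Hence $\alpha_*=0$. As $\pi_2(H)=0$, the homotopy sequence gives
$$\ZZ^n\cong\pi_3(M)\cong\pi_3(A)\oplus C,\qquad C=\pi_3(B)/\beta_*\pi_3(H).$$

We claim that $C=0$. The universal cover $\tilde B$ maps naturally to $G$. Since $\tilde B$ is $2$-connected, the composition $\tilde B\to G\to M$ lifts through the principal torus bundle $(S^3)^n\to M$. On $\pi_3$, the image of this lift is the direct summand $C$ of $\ZZ^n$. If $C\neq0$, it contains a vector with an odd coordinate, so some composition
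$$S^3\longrightarrow\tilde B\longrightarrow S^3$$
has odd degree $d$. Being homotopic to the power map $g\mapsto g^d$, this composition induces multiplication by $d$ on $\pi_6(S^3)=\ZZ/12$. But $6\cdot\pi_6(\tilde B)=0$ by (F3), so $12$ divides $6d$. This contradiction proves the claim.

Since $\alpha_*=0$, $C=0$ and $\pi_i(M)$ is finite for $i\geq4$, the homotopy sequence shows that $\beta_*$ is a rational isomorphism in all degrees $i\geq3$. Let $S$ be the universal cover of the commutator subgroup of $H$. Then $\beta$ induces a map $S\to\tilde B$ of closed $2$-connected manifolds, which is an isomorphism on rational homology by (F2). It hits the fundamental class of $\tilde B$, so it is onto. Thus $H$ is transitive on $B$, and our choice of presentation forces $B$ to be trivial. Now the closed orientable manifold $S$ has the rational homology of a point, so it is a point. Therefore $H$ is a torus.
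\end{proof}

\section{Examples using characteristic classes}\label{sec:classes}

\subsection{\texorpdfstring{The biquotients $M_k(q)$}{The biquotients Mk(q)}}

Fix integers $q\geq2$ and $k\geq0$. Let $(s,t,z_1,\dots,z_k)\in T^{k+2}$ act on the successive factors of $(S^3)^{k+2}\subseteq(\CC^2)^{k+2}$ by the matrices
$$\diag(s,t),\qquad\diag(st^{-1},st),\qquad\diag(z_j\lambda^{-1},z_j\lambda)\quad(1\leq j\leq k),$$
where $\lambda=(st^{-1})^q$. If an element has a fixed point, the first two factors give $s=t=1$, and the others then give $z_j=1$. So the action is free. Every element of $SO(4)$ is a two-sided translation of $S^3$, so the quotient $M_k=M_k(q)$ is a closed simply connected biquotient of dimension $2k+4$.

Totaro \cite[Section~2]{To02} showed that $M_0\cong\CC P^2\#\CC P^2$, with
$$H^*(M_0)=\ZZ[u,v]/\langle uv,\,u^2-v^2\rangle,$$
where $u$ and $v$ are the first Chern classes of the line bundles defined by the characters $s$ and $t$. Thus $w_2(M_0)\equiv u+v$, $p_1(M_0)=6u^2$ and $\chi(M_0)=4$.

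The character $\lambda$ defines a line bundle $L$ over $M_0$ with $c_1(L)=q(u-v)$, and $M_k$ is the fiber product of $k$ copies of the projective bundle $P(L^{-1}\oplus L)$. Let $y_j$ be the hyperplane class of the $j$-th copy, and put $m=2q^2\geq8$. By the projective bundle formula,
$$H^*(M_k)=H^*(M_0)[y_1,\dots,y_k]/\langle y_1^2-mu^2,\dots,y_k^2-mu^2\rangle.$$
This ring is torsion-free, and we orient $M_k$ by $u^2y_1\cdots y_k$. The vertical tangent bundle of the $j$-th copy is a complex line bundle with first Chern class $2y_j$. Therefore
\begin{equation}\label{eq:classes}
w_2(M_k)\equiv u+v,\qquad p_1(M_k)=(6+4km)u^2,\qquad\chi(M_k)=4\cdot2^k.
\end{equation}
The classes $u^2$, $uy_j$, $vy_j$ and $y_jy_l$ with $j<l$ form a basis of $H^4(M_k)$. In this basis, the square of $x=au+bv+\sum c_jy_j$ is
\begin{equation}\label{eq:square}
x^2=\Big(a^2+b^2+m\sum_jc_j^2\Big)u^2+2\sum_jc_j(au+bv)y_j+2\sum_{j<l}c_jc_l\,y_jy_l.
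\end{equation}

\subsection{\texorpdfstring{The tangent bundle of $M_k(q)$}{The tangent bundle of Mk(q)}}

The next inequality shows that no sum of $k+2$ complex line bundles has all three invariants in \eqref{eq:classes}.

\begin{proposition}\label{prop:bound}
If $x_1,\dots,x_{k+2}\in H^2(M_k)$ satisfy $\sum x_i\equiv u+v\pmod 2$ and $\sum x_i^2=p_1(M_k)$, then the number $I=\int_{M_k}x_1\cdots x_{k+2}$ satisfies $|I|\leq3\cdot2^k$.
\end{proposition}

\begin{proof}
We use induction on $k$. The intersection form of $M_0$ is positive definite, so for $k=0$ we have $2|I|\leq\int_{M_0}(x_1^2+x_2^2)=6$.

Let $k\geq1$ and assume $I\neq0$. We are free to reorder the $x_i$ and to change their signs. Fix $j$ and put $y=y_j$. Forgetting the $j$-th factor of the fiber product gives a map $M_k\to M_{k-1}$ and a decomposition
$$H^*(M_k)=H^*(M_{k-1})\oplus y\,H^*(M_{k-1}),\qquad y^2=mu^2.$$
Write $x_i=c_iy+\xi_i$ with $c_i\in\ZZ$ and $\xi_i\in H^2(M_{k-1})$, and set $n_j=\sum_ic_i^2$. The hypotheses say that $n_j\equiv\sum c_i\equiv 0\pmod 2$ and that
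\begin{equation}\label{eq:split}
\begin{gathered}
\sum c_i\xi_i=0,\qquad\sum\xi_i\equiv u+v\pmod2,\\
\sum\xi_i^2=p_1(M_{k-1})+(4-n_j)mu^2.
\end{gathered}
\end{equation}

We first show that $n_j=4$. If $n_j=0$, every $x_i$ lies in $H^*(M_{k-1})$. If $n_j=2$, we may assume $(c_i)=(1,1,0,\dots,0)$, so that $\xi_2=-\xi_1$ and $x_1x_2=mu^2-\xi_1^2$. In both cases $x_1\cdots x_{k+2}$ lies in $H^{2k+4}(M_{k-1})=0$, contrary to $I\neq 0$. Hence $n_j\geq4$, and this holds for every $j$. On the other hand, by \eqref{eq:square}, the coefficient of $u^2$ in $\sum x_i^2=p_1(M_k)$ gives $m\sum_j(n_j-4)\leq6$. Since $m\geq8$, every $n_j$ equals $4$.

The last term in \eqref{eq:split} therefore vanishes, and only two vectors $(c_i)$ remain, up to order and signs.

Suppose $(c_i)=(2,0,\dots,0)$. Then $\xi_1=0$, so $\xi_2,\dots,\xi_{k+2}$ satisfy the hypotheses on $M_{k-1}$. As $I=2\int_{M_{k-1}}\xi_2\cdots\xi_{k+2}$, we get $|I|\leq3\cdot2^k$.

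Suppose $(c_i)=(1,1,1,1,0,\dots,0)$. Then $\xi_4=-(\xi_1+\xi_2+\xi_3)$. Put
$$\eta_1=\xi_2+\xi_3,\qquad\eta_2=\xi_1+\xi_3,\qquad\eta_3=\xi_1+\xi_2.$$
The sum of the $\eta_i$ is divisible by $2$, and $\eta_1^2+\eta_2^2+\eta_3^2=\xi_1^2+\dots+\xi_4^2$. So $\eta_1,\eta_2,\eta_3,\xi_5,\dots,\xi_{k+2}$ satisfy the hypotheses on $M_{k-1}$. Among the elementary symmetric functions $\sigma_l$ of $\xi_1,\dots,\xi_4$ we have $\sigma_1=0$ and $\sigma_3=-\eta_1\eta_2\eta_3$, so
$$x_1x_2x_3x_4=(y^4+\sigma_2y^2+\sigma_4)-\eta_1\eta_2\eta_3\,y.$$
The bracket lies in $H^*(M_{k-1})$. Hence $I=-\int_{M_{k-1}}\eta_1\eta_2\eta_3\xi_5\cdots\xi_{k+2}$, and $|I|\leq3\cdot2^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $TM_k$ is a biquotient vector bundle for some presentation. By Proposition~\ref{prop:torus} it is a sum of complex line bundles, say with first Chern classes $x_1,\dots,x_{k+2}$. Then $\sum x_i\equiv w_2(M_k)$, $\sum x_i^2=p_1(M_k)$ and $\prod x_i=\pm e(M_k)$. Proposition~\ref{prop:bound} gives $4\cdot2^k=\chi(M_k)\leq3\cdot2^k$, which is absurd.

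It remains to distinguish homotopy types when $k\geq1$. Let $p\equiv3\pmod4$ be a prime. We claim that $H^2(M_k(q);\ZZ/p)$ contains a non-zero class of square zero if and only if $p$ divides $q$. If $p$ divides $q$, then $y_1$ is such a class. Conversely, let $x=au+bv+\sum c_jy_j$ be such a class. Since $-1$ is not a square modulo $p$, equation \eqref{eq:square} shows that some $c_j$ is non-zero. The mixed terms of \eqref{eq:square} then force $x=c_jy_j$, so $p$ divides $m=2q^2$. This proves the claim. As $q$ runs over the infinitely many primes congruent to $3$ modulo $4$, the manifolds $M_k(q)$ therefore have distinct homotopy types.
\end{proof}

\section{Projective spaces}\label{sec:projective}

We use the same presentations as \cite{ADG}, which are due to Eschenburg \cite{Es84}. Write $M=S^N/U$, where $(N,U)=(2n+1,S^1)$ for $\CC P^n$ and $(N,U)=(4n+3,S^3)$ for $\HH P^n$. Let $G=Spin(N+1)$, let $\hat U\subseteq G$ be the identity component of the preimage of $U\subseteq SO(N+1)$, and let $H$ be the image of $\hat U\times Spin(N)$ in $(G\times G)/Z$. If $(a,b)\in\hat U\times Spin(N)$ fixes a point of $G$, then $a$ fixes a point of $S^N=G/Spin(N)$, so $a=b=\pm1$. Hence $H$ acts freely, and $G\bq H\cong M$.

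\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $\dim M=2r$, and suppose $TM\cong G\times_HV$. The group $Spin(N)$ is simple and $N>2r$, so its dimension exceeds that of $SO(2r)$ and it acts trivially on $V$. Thus $V$ is a representation of $U$, and $TM\cong S^N\times_UV$.

Pull $TM$ back to the complex projective space $P=S^N/S^1$, and let $x$ generate $H^2(P)$; note that $x^2\neq0$. The pullback is a sum of $r$ complex line bundles, with first Chern classes $a_1x,\dots,a_rx$. A generator of $H^{2r}(M)$ pulls back to $\pm x^r$, so the Euler class gives $|a_1\cdots a_r|=\chi(M)=n+1\geq2$. Hence no $a_i$ is zero and some $|a_i|\geq2$, which implies $\sum a_i^2\geq r+3$.

On the other hand, $(\sum a_i^2)x^2$ is the pullback of $p_1(M)$. For $M=\CC P^n$ this gives $\sum a_i^2=n+1=r+1$. For $M=\HH P^n$, the fibers of $P=\CC P^{2n+1}\to M$ are projective lines, so the vertical bundle has Euler class $\pm2x$, and $\sum a_i^2=(2n+2)-4=r-2$. Both values are too small.
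\end{proof}

\begin{thebibliography}{ADG21}

\bibitem[ADG21]{ADG} Albanese, Michael; DeVito, Jason; Gonz\'alez-\'Alvaro, David. Examples of biquotients whose tangent bundle is not a biquotient vector bundle. arXiv:2109.14161.

\bibitem[BS53]{BS53} Borel, Armand; Serre, Jean-Pierre. Groupes de Lie et puissances r\'eduites de Steenrod. Amer. J. Math. 75 (1953), 409--448.

\bibitem[CG72]{CG72} Cheeger, Jeff; Gromoll, Detlef. On the structure of complete manifolds of nonnegative curvature. Ann. of Math. (2) 96 (1972), 413--443.

\bibitem[De14]{De14} DeVito, Jason. The classification of compact simply connected biquotients in dimensions 4 and 5. Differential Geom. Appl. 34 (2014), 128--138.

\bibitem[De17]{De17} DeVito, Jason. The classification of compact simply connected biquotients in dimension 6 and 7. Math. Ann. 368 (2017), 1493--1541.

\bibitem[DG22]{DG22} DeVito, Jason; Gonz\'alez-\'Alvaro, David. Biquotient vector bundles with no inverse. Math. Z. 302 (2022), no. 2, 1267--1278.

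\bibitem[Es84]{Es84} Eschenburg, Jost-Hinrich. Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekr\"ummten Orbitr\"aumen. Schriftenreihe Math. Inst. Univ. M\"unster (2) 32, 1984.

\bibitem[GHS82]{GHS} Glover, Henry H.; Homer, William D.; Stong, Robert E. Splitting the tangent bundle of projective space. Indiana Univ. Math. J. 31 (1982), no. 2, 161--166.

\bibitem[KZ04]{KZ04} Kapovitch, Vitali; Ziller, Wolfgang. Biquotients with singly generated rational cohomology. Geom. Dedicata 104 (2004), 149--160.

\bibitem[Ma62]{Ma62} Massey, W. S. Non-existence of almost-complex structures on quaternionic projective spaces. Pacific J. Math. 12 (1962), no. 4, 1379--1384.

\bibitem[Mi95]{Mi95} Mimura, Mamoru. Homotopy theory of Lie groups. Handbook of algebraic topology, 951--991, North-Holland, Amsterdam, 1995.

\bibitem[Se53]{Se53} Serre, Jean-Pierre. Groupes d'homotopie et classes de groupes ab\'eliens. Ann. of Math. (2) 58 (1953), 258--294.

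\bibitem[To02]{To02} Totaro, Burt. Cheeger manifolds and the classification of biquotients. J. Differential Geom. 61 (2002), no. 3, 397--451.

\end{thebibliography}

\end{document}
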